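\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\NP}{{\bf NP}}
\newcommand{\sP}{{\bf \#P}}

\title{Right Tromino Tilings Are Hard Only with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Moore and Robson proved that tiling a region of the square lattice with
right trominoes is $\NP$-complete, and asked whether the problem is in
$\PP$ for simply-connected regions.  We show that it can be solved in
linear time.  More generally, for a region with $n$ cells and $h$ holes
we find a largest packing of right trominoes in time
$2^{O(\sqrt h)}\,n$, and we do the same when the square tetromino is
allowed as well.  Along the way, we show that any packing of a large
square can be rearranged so as to move its gaps to the center.  For the
right tromino our dependence on $h$ is optimal: even the existence of a
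tiling cannot be decided in time $2^{o(\sqrt h)}\,n^{O(1)}$ unless the
Exponential Time Hypothesis fails.
\end{abstract}

\section{Introduction}

Very small tiles can pose very hard problems.  Moore and Robson
\cite{mr} showed that it is $\NP$-complete to decide whether a finite
region can be tiled by the right tromino, the shape formed by three
cells of a $2\times2$ square.  Horiyama, Ito, Nakatsuka, Suzuki and
Uehara \cite{horiyama} showed that counting these tilings is
$\sP$-complete, and simpler proofs of $\NP$-completeness have been found
since \cite{mitulb,mit}.  These reductions build networks of wires, and
each cycle of wires surrounds a hole.  Are the holes really needed?

For other tiles the answer goes both ways.  Tiling with straight
trominoes is $\NP$-complete in general \cite{bnrr}, but Kenyon and Kenyon
\cite{kenyon} solved it in linear time for simply-connected regions,
using the tiling groups and height functions of Conway, Lagarias and
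Thurston \cite{conway,thurston}.  On the other hand, Pak and Yang
\cite{pakyang} found a fixed set of rectangles for which tiling
simply-connected regions is $\NP$-complete, and Yang and Zhang
\cite{yangzhang} did so with 111 rectangles.  Abrahamsen and Stade
\cite{stade} showed that even packing as many $2\times2$ squares as
possible into a simply-connected region is $\NP$-hard.  For the right
tromino, this is the second open question of \cite{mr}.  Efficient
algorithms have been known for special families of regions, such as the
Aztec rectangles and subdivided polyominoes of Akagi, Gaona, Mendoza,
Saikia and Villagra \cite{akagi}.\footnote{The introduction of
\cite{tassy} mentions the simply-connected case in passing as
$\NP$-complete.  We know of no proof of this, and by
Theorem~\ref{thm:main} it would imply $\PP=\NP$.}

In this paper we answer the question, and determine how the complexity
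grows with the number of holes.  For a region with $n$ cells and $h$
holes, we find a tiling by right trominoes, or a largest packing if there
is no tiling, in time $2^{O(\sqrt h)}\,n$.  This is linear for
simply-connected regions and polynomial as long as $h=O(\log^2 n)$.  The
same bound holds for the other planar tile set of \cite{mr}, the right
tromino together with the square tetromino.  If the region is given by
the coordinates of its corners in binary, we can still decide whether a
tiling exists in time $2^{O(\sqrt h)}$ times a polynomial in the length
of the input.

In the other direction, we encode the 3-colorings of a planar graph in
the tromino tilings of a region with one hole for each vertex.  This
shows that, under the Exponential Time Hypothesis, the exponent
$\sqrt h$ cannot be improved.

We close with some remarks on why the right tromino behaves in this way,
and with the questions that remain open.

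\section{Filling ragged squares with trominoes}
\label{sec:filling}

We identify cells with points $(x,y)$ of $\Z^2$.  Two cells are
{\em adjacent} if they share a side, and {\em touch} if they share a side
or a corner.  A {\em region} is a finite set of cells connected under
adjacency.  Its {\em holes} are the finite components of its complement
under touching, so a simply-connected region has none.  By a
{\em tromino} we always mean a right tromino in any of its four
rotations, and its middle cell is its {\em elbow}.  A {\em packing} is a
set of disjoint tiles.  We will often use the facts that each of our
tiles fits in a $2\times2$ square, and that two trominoes tile a
$2\times3$ rectangle.

Suppose we remove from a packing all the tiles inside a large rectangle.
The tiles that remain protrude into it, leaving a ragged border.  In this
section we show how to refill the rectangle while controlling where the
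gaps go.  We call a cell {\em free} if it is waiting to be covered, and
{\em blocked} if we may not use it.  A problem of this kind is treated in
\cite{mitulb}, where a finite packing is extended outward to the whole
plane.  Here we have to fill inward, and the main difficulty is at the
corners.

We use three components, which we call blocks, wires and shafts.

\subsection{Blocks and wires}

A {\em block} is a square $\{2i-1,2i\}\times\{2j-1,2j\}$.  Tromino
tilings of unions of blocks were studied by Akagi et al.\ \cite{akagi},
to whom we believe the following fact is due.  We include a proof by
flows.

\begin{lemma}
\label{lem:blocks}
A connected set of blocks can be tiled by trominoes whenever the number
of blocks is a multiple of $3$.
\end{lemma}

\begin{proof}
Consider flows with values in $\Z/3\Z$ on the adjacency graph of the
blocks, in which every block has net outflow 1.  Working inward from the
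leaves of a spanning tree shows that such a flow exists.  Choose one with
as few nonzero edges as possible, and draw each nonzero edge as an arrow
in the direction in which it carries 1.  The numbers of incoming and
outgoing arrows at a block are then $(0,1)$, $(2,0)$, $(1,2)$, $(3,1)$ or
$(0,4)$.

Four sides of blocks meet at each corner of a block, and at most two of
them are crossed by arrows.  Otherwise all four blocks at that corner are
present, and two of the nonzero values around their 4-cycle are equal.
Subtracting this value around the cycle would leave fewer nonzero edges.

If a block has incoming arrows through two perpendicular sides, choose
one such pair and call it {\em coupled}.  A coupled pair gets one
tromino, made of the cells of its three blocks at their common corner.
Every other arrow gets a tromino made of the two cells of its head along
the side it crosses, and one of the two cells of its tail along that
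side.

So each outgoing arrow needs one cell of its tail.  We may choose this
cell unless the arrow is coupled, in which case the cell is prescribed.
A prescribed cell never lies at a corner where both sides of the tail are
crossed, since that corner would be surrounded by three arrows.  We now
check the five kinds of block.
\begin{itemize}
\item $(0,1)$.  The arrow uses one cell, and the other three form a
tromino.
\item $(2,0)$.  Opposite arrows use all four cells.  Coupled arrows use
one, and the other three form a tromino.
\item $(1,2)$.  Say the incoming arrow uses the two western cells.  The
outgoing arrows cross two of the north, east and south sides.  Give the
northeast cell to the earlier one in this list and the southeast cell to
the later one.  For each of them, the cell it did not get lies at a
corner where both sides are crossed, so that cell was not prescribed.
\item $(3,1)$.  The coupled pair uses one cell and the third incoming
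arrow uses two.  The last cell lies along the side of the outgoing arrow,
and nothing is prescribed since all sides are crossed.
\item $(0,4)$.  Nothing is prescribed, and each arrow takes the cell at
the clockwise end of its side.
\end{itemize}
Thus every cell is covered exactly once. \qed
\end{proof}

A {\em wire} is a strip two cells wide in which only cells of the first
row may be blocked.  Wires turn a ragged edge into the boundary of a set
of blocks.

\begin{lemma}
\label{lem:wire}
For either parity, there is a $t\in\{0,\ldots,5\}$ of that parity such
that the free cells in the first $t$ rows of a wire can be tiled by
trominoes, and all later rows are free.
\end{lemma}

\begin{proof}
If no cell, one cell or two cells are blocked, we can take $t=0$, $2$ or
$1$ respectively.  Adding a $2\times3$ rectangle changes the parity. \qed
\end{proof}

\subsection{Shafts}

Wires from two ragged sides would collide near a corner, so there we need
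something else.  A {\em shaft} is a rectangle of width $w\ge8$ and height
at least 2, in which cells may be blocked only in the {\em floor} (row 1)
and the {\em walls} (columns 1 and $w$).  It is {\em good} if
\begin{enumerate}
\item[(a)] each of the corners $(1,1)$ and $(w,1)$ is blocked or is
adjacent to a free cell of the shaft, and
\item[(b)] the floor does not alternate on columns $3,\ldots,w-2$; that
is, two adjacent floor cells in these columns are both free or both
blocked.
\end{enumerate}
Some condition like (b) is needed, since an alternating floor can force a
chain of trominoes running from one wall to the other.

\begin{lemma}
\label{lem:shaft}
In a good shaft, the free cells below the top row can be covered by
disjoint trominoes made of free cells of the shaft.  This can be done so
that, if an end cell of the top row remains free, then so does its
neighbor in that row.
\end{lemma}

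\begin{proof}
We cover the floor using rows 1 and 2, in such a way that row 2 has the
property stated for the top row and also satisfies (b).  With the newly
covered cells regarded as blocked, row 2 is then the floor of a good
shaft, and we repeat.

We begin at the left wall.  If $(1,1)$ and $(1,2)$ are both blocked, we
do nothing and set $l=2$.  Otherwise we set $l=3$ and treat the first two
columns by themselves.  If $(1,1)$ and $(2,1)$ are both blocked we place
no tile.  If not, then by (a) at least three cells of $\{1,2\}^2$ are
free.  If there are three we cover them, and if there are four we cover
all but $(2,2)$.  In every case, either $(1,2)$ is no longer free, or
$(2,2)$ is free and $l=3$.  We treat the right wall in the same way,
obtaining $r\in\{w-2,w-1\}$.

We will cover the rest of the floor inside columns $l,\ldots,r$, where
row 2 is entirely free.  To do this, we cut these columns into pieces.  A
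piece of width two can always be covered by itself.  If it has no free
floor cell we do nothing.  If it has one, we join it to the two cells of
row 2.  If it has two, we join them to either cell of row 2.

If the number of columns is even, we use only pieces of width two.  If it
is odd, number the columns starting from 1.  If some odd-numbered floor
cell is blocked, we make its column a piece of width one.  Otherwise all
the odd-numbered floor cells are free, so by (b) some even-numbered one
is free as well.  We make its column and the two neighboring columns a
piece of width three, and cover it with a $3\times2$ rectangle.  In
either case an even number of columns remains on each side, and we cut
these into pieces of width two.

It remains to get (b) in row 2.  Since the columns $3,\ldots,w-2$ number
at least four, they include either two columns of a piece of width three,
or a whole piece of width two.  This gives two adjacent cells of row 2
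that are both covered or both free, unless the piece has width two and
two free floor cells.  In that case we place its tromino last, and choose
its upper cell so that the piece agrees in row 2 with a neighboring
column among $3,\ldots,w-2$. \qed
\end{proof}

\subsection{Cleaning a square}

We now put the components together.  Let $S=\{1,\ldots,42\}^2$.  Its
{\em inner part} is $\{4,\ldots,39\}^2$, and its {\em central blocks} are
$\{21,22\}\times\{19,20\}$ and $\{21,22\}\times\{21,22\}$.

\begin{lemma}
\label{lem:clean}
Let $P$ be any packing of trominoes and square tetrominoes.  By removing
tiles contained in $S$ and adding trominoes contained in $S$, we can
arrange that every uncovered cell of $S$ either
\begin{enumerate}
\item[(i)] lies outside the inner part and was uncovered in $P$, or
\item[(ii)] lies in a central block that is entirely uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
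We first choose a rectangle whose sides can serve as floors of good
shafts.  Call a cell a {\em base} if it is covered by a tile of $P$ that
has no cell in the row below.  A {\em window} is a set of eight
consecutive cells in a row.  It is {\em bad} if all its cells are
covered, and bases alternate with non-bases along it.

We claim that if a window is bad, then the windows one and two rows above
it are not.  A bad window contains three bases, spaced two apart, each
lying between two non-bases.  The tile on such a base has no other cell
in its row.  It is therefore a tromino with two cells in the row above,
leaning to the left or to the right.  Two consecutive ones cannot lean
toward each other, so some two consecutive ones lean the same way.  These
cover four consecutive cells of the next window, none of which is a base,
so that window is not bad.  Now consider the two cells above the middle
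two of these four.  A tile covering either of them cannot reach the row
below, since it would have to use one of the four.  So each is uncovered
or a base, and their window is not bad either.

It follows that there is a row $y_0\in\{1,2,3\}$ in which neither the
window in columns 5--12 nor the window in columns 31--38 is bad.
Reflecting the definitions, we choose a row $y_1\in\{40,41,42\}$ in the
same way.  Rotating them, we choose columns $x_0\in\{1,2,3\}$ and
$x_1\in\{40,41,42\}$ in which the window in rows 18--25 is not bad.  Let
$Q=[x_0,x_1]\times[y_0,y_1]$.  The border of $Q$ contains our six
windows, and lies outside the inner part of $S$.

Remove all tiles contained in $Q$, and call a cell of $Q$ blocked if it
is still covered.  All such cells are on the border of $Q$.  A cell of a
window that was covered by $P$ is now free exactly when it was a base.
So if a window alternates between free and blocked cells then, not being
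bad, it contains a cell that $P$ left uncovered, and we declare one such
cell blocked.  We also declare blocked any corner of $Q$ that $P$ left
uncovered.  The declared cells will stay uncovered, as (i) allows.  Now
no window alternates.  Moreover, every free corner of $Q$ is adjacent to
a free cell, namely one from the tile that used to cover it.

\begin{figure}
\centering
\setlength{\unitlength}{4.2pt}
\begin{picture}(42,42)
\put(0,0){\framebox(14,8){shaft $\uparrow$}}
\put(0,34){\framebox(14,8){shaft $\downarrow$}}
\put(0,8){\framebox(14,26){shaft $\rightarrow$}}
\put(28,0){\framebox(14,8){shaft $\uparrow$}}
\put(28,34){\framebox(14,8){shaft $\downarrow$}}
\put(28,8){\framebox(14,26){$\leftarrow$ shaft}}
\put(14,0){\framebox(14,6){wires $\uparrow$}}
\put(14,36){\framebox(14,6){wires $\downarrow$}}
\put(14,8){\framebox(4,26){$\rightarrow$}}
\put(24,8){\framebox(4,26){$\leftarrow$}}
\put(20,18){\framebox(2,2){}}
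\put(20,20){\framebox(2,2){}}
\end{picture}
\caption{Refilling $Q$.  Six shafts move the ragged parts of the left and
right sides away from the corners.  Wires from all four sides then leave
a connected set of blocks, with the two central blocks in the middle.}
\label{fig:clean}
\end{figure}

We refill $Q$ as in Figure~\ref{fig:clean}.  The rectangle
$[x_0,14]\times[y_0,9]$ is a good shaft: its right wall is free above the
floor, and its floor contains the window in columns 5--12.  By
Lemma~\ref{lem:shaft} we can cover it up to row 8.  In the same way we
cover $[x_0,14]\times[34,y_1]$ from the top down to row 35.

Next, regard $[x_0,15]\times[9,34]$ as a shaft lying on its side, with
its floor in column $x_0$ and its walls in rows 9 and 34.  It satisfies
(a) by the last sentence of Lemma~\ref{lem:shaft}, and (b) because of the
window in rows 18--25.  We cover it through column 14.  Three more shafts
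do the same on the right of $Q$, from column $x_1$ back to column 29.

The remaining free cells lie in $[15,28]\times[y_0,y_1]$.  In this
rectangle, blocked cells occur only in rows $y_0$ and $y_1$, and in rows
9--34 of columns 15 and 28.  We now use Lemma~\ref{lem:wire}.  In each
pair of columns $\{15,16\},\ldots,\{27,28\}$ we run wires up from row
$y_0$ and down from row $y_1$, ending at boundaries between blocks.
These stay out of rows 7--36.  In each pair of rows
$\{9,10\},\ldots,\{33,34\}$ we run wires of even length inward from
columns 15 and 28.  These stay out of columns 19--24.

What is left is a set of whole blocks.  It contains
$[15,28]\times[7,8]$, $[15,28]\times[35,36]$ and $[19,24]\times[7,36]$,
and each of its other blocks is joined to one of these by a straight line
of blocks.  It is therefore connected, and it stays connected if we
delete central blocks.  We delete none, one or both of them to make the
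number of blocks a multiple of 3, and tile the rest by
Lemma~\ref{lem:blocks}. \qed
\end{proof}

\section{Regions with few holes}
\label{sec:algorithm}

Let $R$ be a region with $n$ cells and $h$ holes.  In this section we
show that all the real choices in packing $R$ are made within a bounded
distance of its boundary.  Everything farther in is summed up by residues
mod 3.  We treat trominoes alone, and note the changes needed when the
square tetromino is allowed too.

\subsection{Sweeping the interior}

A {\em box} is a $42\times42$ square contained in $R$.  Two boxes are in
the same {\em class} if we can get from one to the other through boxes,
shifting by one cell at a time.  A cell is {\em deep} if every
$42\times42$ square containing it is a box.  All the boxes containing a
deep cell are in one class, which we call the class of the cell, and the
cell lies in the inner part of one of them.  Two deep cells that touch
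lie in a common box, so they have the same class.

Below, $a\bmod3$ means the residue of $a$ in $\{0,1,2\}$.

\begin{lemma}
\label{lem:sweep}
Suppose the uncovered cells of a packing of $R$ are divided into sets
$W_0,W_1,\ldots,W_m$, where for $i\ge1$ the set $W_i$ consists of deep
cells of a single class, and these classes are distinct.  Then in time
$O(n)$ we can find a packing that leaves at most
\[ |W_0|+\sum_{i\ge1}\,(|W_i|\bmod3) \]
cells uncovered.  If square tetrominoes are allowed, we can leave at most
$|W_0|$.
\end{lemma}

\begin{proof}
Walk around a spanning tree of the boxes in the class of $W_1$, shifting
by one cell at each step.  At each box apply Lemma~\ref{lem:clean}, and
then put a tromino in each uncovered central block.  This leaves at most
two uncovered cells in the inner part of the box.  They are near its
center, so they lie in the inner part of the next box.  No other cell is
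newly uncovered.

Every cell of $W_1$ lies in the inner part of some box on the walk, while
the cells of $W_2,\ldots,W_m$ lie in none of these boxes.  So at the end,
the uncovered cells consist of $W_2,\ldots,W_m$, a subset $W_0'$ of
$W_0$, and a set $Z$ of at most two cells at the center of the last box.
Since every tile has three cells, $|Z|\equiv|W_1|+|W_0|-|W_0'|\pmod3$.
As $|Z|\le2$, this gives
\[ |W_0'|+|Z|\le|W_0|+(|W_1|\bmod3). \]
We replace $W_0$ by $W_0'\cup Z$ and go on to $W_2$.  If square
tetrominoes are allowed we put them in the central blocks instead, and
$Z$ is empty.  The walks have $O(n)$ steps in all, and each step takes
constant time. \qed
\end{proof}

\subsection{Sketches}

A {\em core cell} is the center of an $85\times85$ square contained in
$R$.  Every core cell is deep, and so is every cell touching one.  The
components of the core cells under adjacency are the {\em cores}, and the
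other cells of $R$ form the {\em rim}.  Let $\Gamma$ be the adjacency
graph of $R$ with each core contracted to one vertex.  We delete loops
but keep parallel edges, so the edges of $\Gamma$ are the adjacent pairs
that include a rim cell.

A {\em sketch} is an assignment of labels to the edges of $\Gamma$.  Each
label is either blank, or a position of a tile in $R$ that contains both
cells of the edge.  At each rim cell $c$ we require one of two things.
Either all the edges at $c$ are blank, and we call $c$ {\em idle}; or
there is a tile position $\tau$ containing $c$ such that the edges from
$c$ to other cells of $\tau$ have label $\tau$, and the other edges at
$c$ are blank.  In the second case we say that $c$ {\em selects} $\tau$.
Nothing is required at the cores, so tiles may overlap there.

Draw each labeled edge as an arrow pointing to the elbow of its label.
For a set $X$ of cells, let $\phi(X)$ be the number of arrows leaving $X$
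minus the number entering it.  A rim cell that is not idle has $\phi=1$
or $\phi=-2$, so in either case $\phi\equiv1\pmod3$.  The {\em cost} of a
sketch is
\[ \#\{\mbox{idle cells}\}
   +\sum_{\mbox{\scriptsize cores }D}\bigl((|D|-\phi(D))\bmod3\bigr). \]
If square tetrominoes are allowed we draw no arrows, and the cost is just
the number of idle cells.

\begin{lemma}
\label{lem:sketch}
The least cost of a sketch equals the least number of cells left
uncovered by a packing of $R$.  An optimal sketch can be turned into an
optimal packing in time $O(n)$.
\end{lemma}

\begin{proof}
A packing gives a sketch whose idle cells are the uncovered rim cells.
If we draw arrows in all its trominoes, including those inside cores,
then covered cells have $\phi\equiv1$ and uncovered cells have $\phi=0$.
So $|D|-\phi(D)$ is congruent to the number of uncovered cells in $D$,
and the cost is at most the total number of uncovered cells.

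Conversely, given a sketch, keep those labels that consist entirely of
rim cells.  Since tiles are connected, each such label is selected by all
of its cells, so the kept tiles form a packing.  An uncovered rim cell
that is not idle selects a tile that meets a core, so it touches a core
cell and is deep.  Let $W_0$ be the set of idle cells, and group all the
other uncovered cells by class into $W_1,\ldots,W_m$.  Each core lies in
one of these sets.

An arrow that does not belong to a kept tile joins two adjacent cells of
$W_1\cup\cdots\cup W_m$, and these have the same class.  Thus
$\phi(W_i)=0$ for $i\ge1$.  Each rim cell of $W_i$ contributes 1 to this
quantity mod 3, so
\[ |W_i|\equiv\sum_{D\subseteq W_i}(|D|-\phi(D))\pmod3. \]
Lemma~\ref{lem:sweep} now gives a packing whose number of uncovered cells
is at most the cost of the sketch.  With square tetrominoes the argument
is the same, without the congruences. \qed
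\end{proof}

\subsection{The algorithm}

It remains to find an optimal sketch.  Here we use the familiar fact that
shallow planar graphs have small treewidth, as in the work of Baker
\cite{baker}.  The form we need is due to Demaine, Fomin, Hajiaghayi and
Thilikos \cite{dfht}: if every vertex of a planar graph is within
distance $r$ of one of $k$ given vertices, then its branchwidth, and
hence its treewidth, is $O(r\sqrt k)$.

Each hole of $R$, and also its exterior, lies within a single face of the
adjacency graph of $R$.  Put a new vertex in each of these at most $h+1$
faces, join it to all the cells on that face, and then contract the
cores.  The result is a planar graph containing $\Gamma$.  Every rim cell
is within 84 lattice steps of a cell outside $R$, so it is within
distance 84 of a new vertex.  Every core is adjacent to a rim cell.  Thus
$\Gamma$ has treewidth $w=O(\sqrt{h+1})$.

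We can construct $\Gamma$ and the classes of boxes in time $O(n)$, since
this requires only looking at a bounded neighborhood of each cell and
finding connected components.  By the algorithm of Bodlaender et al.\
\cite{bodlaender}, we can find a tree decomposition of $\Gamma$ of width
$O(w)$ in time $2^{O(w)}n$.  We then use dynamic programming on a nice
tree decomposition in which each edge is introduced exactly once
\cite[Chapter 7]{cygan}.

The state records, for each rim cell in the current bag, the labels
chosen so far on its at most four edges.  For each core in the bag, it
records the contribution so far to $\phi(D)$ mod 3.  When an edge is
introduced we try each of its boundedly many labels.  When a rim cell is
forgotten we check its condition, and add 1 to the cost if it is idle.
When a core is forgotten we add its term to the cost.  At a join we
combine the labels and add the residues and costs.  There are $2^{O(w)}$
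states at each of $O(wn)$ nodes, so we obtain an optimal sketch in time
$2^{O(w)}n$.  Together with Lemma~\ref{lem:sketch}, this proves our main
result.

\begin{theorem}
\label{thm:main}
Given a region with $n$ cells and $h$ holes, we can find a packing of
right trominoes covering as many cells as possible in time
$2^{O(\sqrt h)}\,n$.  In particular, we can decide whether a
simply-connected region has a tiling, and find one if so, in time $O(n)$.
The same holds for the right tromino and square tetromino together.
\end{theorem}

\subsection{Regions given by their corners}

Suppose now that $R$ is a polygon with $k$ corners whose coordinates are
written in binary, so that $n$ may be exponentially large.  For dominoes,
Aamand, Abrahamsen, Ahle and Rasmussen \cite{aamand} handled such inputs
by discarding the interior and shortening long corridors.  Sketches let
us shorten corridors too.

By Lemma~\ref{lem:sketch}, $R$ has a tiling if and only if it has a
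sketch of cost zero.  In the slab between two consecutive heights of
corners, $R$ is a union of vertical corridors.  Except for a bounded
number of rows at each end, all the rows of the slab look alike.  A
corridor of width at most 84 is all rim, and a wider one has 42 rim
columns on each side with core cells between them.

The part of a zero-cost sketch in $\ell$ such rows of one corridor is a
walk of length $\ell$ in a finite directed graph.  A vertex of this graph
records the labels, up to translation, on the at most 84 edges of
$\Gamma$ between two consecutive rows.  If there is a core $D$, it also
records the contribution so far to $|D|-\phi(D)$ mod 3.  Only finitely
many such graphs occur, one for each width up to 84 and one for each
residue mod 3 of a larger width.

The Boolean powers of a matrix are eventually periodic.  So there are
constants $\ell_0$ and $p$ such that, in all these graphs and for all
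$\ell\ge\ell_0$, the existence of a walk of length $\ell$ between two
given vertices depends only on $\ell$ mod $p$.  We can therefore reduce
each slab to bounded height by deleting a multiple of $p$ rows.  This
changes neither the number of holes nor the existence of a tiling.  Doing
the same for columns leaves a region with $O(k^2)$ cells, to which we
apply Theorem~\ref{thm:main}.

\begin{corollary}
For either set of tiles, whether a polygon with $k$ corners and $h$ holes
has a tiling can be decided in time $2^{O(\sqrt h)}\,k^2$, after
polynomial-time preprocessing of its coordinates.
\end{corollary}

\section{Coloring graphs with holes}
\label{sec:lower}

In this section we show that the exponent $\sqrt h$ is the right one.
The Exponential Time Hypothesis says that for some $c>1$, 3-SAT on $v$
variables cannot be solved in time $O(c^v)$.  By the sparsification lemma
\cite{ipz} and the reduction of Garey, Johnson and Stockmeyer \cite{gjs},
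it implies that 3-colorability of planar graphs with $v$ vertices cannot
be decided in time $2^{o(\sqrt v)}$; see \cite[Chapter 14]{cygan}.  We
reduce this problem to tiling, using Tutte's duality between colorings
and flows \cite{tutte}.

Let $G$ be a connected planar graph with $v\ge2$ vertices.  In polynomial
time we can draw $G$ without crossings on an $O(v)\times O(v)$ integer
grid, so that the vertices are disjoint horizontal segments and the edges
are vertical segments between them \cite{rosenstiehl,tamassia}.  Magnify
this drawing by a factor of 10, and replace each of its lattice points by
a block.  Take a rectangle of blocks containing the drawing with a margin
of 10, and remove the blocks of the drawing.  What remains is a
collection of {\em islands}, one for each face of $G$.

On each edge of $G$, take the removed block five steps above the lower
end, and restore all of its cells except the northwest one.  We call
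these three cells a {\em valve}.  It joins the island on the left of the
edge to the island on the right.  The valves cut the drawing into $v$
pieces, so we obtain a region with $v$ holes and $O(v^2)$ cells.

For a face $f$, let $A_f$ be the set of edges that have $f$ on their
left, and $B_f$ the set that have $f$ on their right.  We want the number
$m_f$ of blocks in the island of $f$ to satisfy
\begin{equation}
\label{eq:area}
m_f\equiv|A_f|-|B_f|\pmod3.
\end{equation}
To arrange this, choose an edge bordering $f$, and remove up to two
blocks of the island alongside that edge, one and two steps above its
lower end.  This creates no new holes, and the island stays connected.

Now consider a tiling.  The southwest cell of a valve has no neighbor
above or below it, so it is not an elbow.  If its elbow lies to the east,
its tile is the valve itself, and we say that the valve is {\em closed}.
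Otherwise the valve is {\em open}, and this tile takes two cells from the
island on the left.  The other two cells of the valve are then covered by
one or two tiles, which take one or four cells from the island on the
right.

Let $s_e$ be 0 if the valve on $e$ is closed and 1 if it is open.  The
island of $f$ has $4m_f$ cells, and the tiles lying entirely within it
cover a multiple of three.  Hence
\begin{equation}
\label{eq:island}
m_f-2\sum_{e\in A_f}s_e-\sum_{e\in B_f}s_e\equiv0\pmod3
\qquad\mbox{for every face }f.
\end{equation}

Conversely, suppose that some values $s_e\in\{0,1\}$ satisfy
(\ref{eq:island}).  We cover each closed valve with one tromino.  We
cover each open valve, together with two blocks to its left and one to
its right, as follows.  Here letters denote trominoes, and the black
square is the missing cell.
\[
\begin{array}{|cc|cc|cc|cc|}
\hline
\;a\; & \;a\; & \;b\; & \;c\; & \;\blacksquare\; & \;d\; & \;d\; & \;e\; \\
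a & b & b & c & c & d & e & e \\
\hline
\end{array}
\]
The rest of each island is a connected set of blocks, and their number is
the left side of (\ref{eq:island}).  So it can be tiled by
Lemma~\ref{lem:blocks}.  Thus a tiling exists if and only if
(\ref{eq:island}) has a solution.

By (\ref{eq:area}), we can rewrite (\ref{eq:island}) as
\[ \sum_{e\in A_f}(1+s_e)-\sum_{e\in B_f}(1+s_e)\equiv0\pmod3. \]
If we direct all edges upward, this says that the values $1+s_e$ have
signed sum zero around every face.  Since the faces generate all the
cycles of $G$, this holds exactly when there is a map $\chi$ from the
vertices to $\Z/3\Z$ that increases by $1+s_e$ along each edge $e$.  But
$1+s_e$ ranges over the two nonzero residues, so the maps that arise in
this way are precisely the proper 3-colorings of $G$.

Our region can therefore be tiled if and only if $G$ is 3-colorable.  It
has $v$ holes and $O(v^2)$ cells, so we have a new proof of the
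$\NP$-completeness result of \cite{mr}, and also the following.

\begin{theorem}
\label{thm:lower}
Unless the Exponential Time Hypothesis fails, no algorithm decides in
time $2^{o(\sqrt h)}\,n^{O(1)}$ whether a region with $n$ cells and $h$
holes can be tiled by right trominoes.
\end{theorem}

\section{Discussion}

We have shown that tiling and packing with the right tromino take time
linear in the area and exponential in the square root of the number of
holes.  Under the Exponential Time Hypothesis, this is optimal up to the
constant in the exponent.  The algorithm also applies to the right
tromino together with the square tetromino.

The straight tromino and the right tromino are thus both easy on
simply-connected regions, but for different reasons.  For the straight
tromino, a height function carries information across wide open spaces in
an orderly way.  For the right tromino, a wide open space passes on
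nothing that affects the existence of a tiling except its area mod 3.
Other information has to travel near the boundary, and the boundary can
form a large network only if there are many holes.  This distinguishes
the right tromino from the tiles of \cite{pakyang,stade}, which can send
signals across the interior.

We have made no attempt to optimize the constants, and with a rim 42
cells wide our algorithm is not a practical one.  In addition, our
rearrangements preserve the existence of a tiling but not the number of
tilings, so we have no result on counting.

We leave the following questions open.
\begin{enumerate}
\item Is counting right tromino tilings $\sP$-complete for
simply-connected regions?
\item How small can the square in Lemma~\ref{lem:clean} be made, and is
there a practical linear-time algorithm for simply-connected regions?
\item Is tiling simply-connected regions still in $\PP$ if only three of
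the four rotations of the right tromino are allowed?
\end{enumerate}

\end{document}
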